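\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}

\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dlog}{dlog}

\title{Minimal Primes Over Permanental Ideals of Every Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the minimal primes over the ideal $I_d(m,n)$ of $d\times d$ permanents of a generic $m\times n$ matrix. We prove Kirkup's conjecture on these primes when the characteristic is $0$ or at least $2d-1$, and deduce that each of them is built from free rows, free columns and one block with at most $2d-2$ rows and columns. The main step carries a nonvanishing criterion of Wu and Yang to positive characteristic. We also disprove the part of the conjecture that concerns small characteristic, and list the minimal primes over $I_d(d,d+1)$ in characteristic $0$ or at least $d$.
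\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions}

Let $k$ be a field and $M_{m,n}=(x_{i,j})$ a matrix of variables. We write $I_d(m,n)\subset k[x_{i,j}]$ for the ideal of $d\times d$ permanents of $M_{m,n}$, and $V_d(m,n)$ for its zero set. A \emph{line} of a matrix is a row or a column. The \emph{perrank} of a matrix is the largest size of a nonzero subpermanent. Deleting a line lowers it by at most one.

The \emph{generic matrix} of a prime $\p\subset k[x_{i,j}]$ is the image of $M_{m,n}$ over the fraction field of $k[x_{i,j}]/\p$. We call a characteristic \emph{good for $d$} if it is $0$ or at least $2d-1$.

\subsection{Background}

Laubenbacher and Swanson \cite{LS} found the minimal primes over $I_2(m,n)$. Kirkup \cite{K} found those over $I_3(m,n)$, using a computer for $I_3(3,4)$, and made a conjecture for all $d$. Following work of Boralevi, Carlini, Micha{\l}ek and Ventura \cite{BCMV}, Xie \cite{X} computed the dimension of $V_d(m,n)$ and showed that $I_d(d,d+1)$ is radical. These results do not list the components.

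Wu and Yang \cite{WY} recently proved a conjecture of Saxton: in characteristic $0$, a matrix in which any $s$ rows meet at least $2s-1$ columns has a nonzero maximal permanent. They report other proofs by Davis and in a note by Claude. By compactness, their theorem also holds when the characteristic exceeds an unspecified function of the number of rows.

\subsection{Overview}

We combine Conjectures 1 and 3 of \cite{K} as follows.

\begin{conjecture}[Kirkup]\label{conj}
\textup{(a)} Let $\chara k$ be $0$ or greater than $d$, and let $n\geq 2d-1$. Then each minimal prime over $I_d(m,n)$ contains a column, or contains all the $(d-1)\times(d-1)$ permanents that avoid some fixed row.

\textup{(b)} Let $0<\chara k\leq d$. Then each minimal prime over $I_d(d,2d-1)$ has one of these two properties, or contains all the $d\times d$ minors.
\end{conjecture}

Sections \ref{forms} and \ref{logsec} collect our tools. In Section \ref{hallsec} we prove the criterion of Wu and Yang for $d$ rows in every characteristic that is good for $d$.

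In Section \ref{mnsec} we prove Conjecture \ref{conj}(a) in these characteristics (Theorem \ref{main}). We then describe the minimal primes over $I_d(m,n)$ for all $m,n$ in terms of a finite list that depends only on $d$ and $k$ (Theorem \ref{class}). For $d=2$ and $d=3$ the good characteristics are exactly those of Conjecture \ref{conj}(a). For $d\geq4$ we leave the range $d<\chara k<2d-1$ open. In Section \ref{smallsec} we show that Conjecture \ref{conj}(b) is false whenever $3\leq\chara k<d$.

Section \ref{d+1sec} shows that $I_d(d,d+1)$ has exactly $2d+2$ minimal primes if $d\geq3$ and the characteristic is $0$ or at least $d$. This extends Kirkup's computation for $d=3$. Section \ref{kahnsec} gives an application to Kahn's conjecture.

\section{Permanents and Products of Linear Forms}\label{forms}

Let $A=(a_{i,j})$ be a matrix with $n$ columns over a field $K$. As in the work of Yu and Keevash (see \cite{Kee}), we use the algebra
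$$B=K[t_1,\dotsc,t_n]/(t_1^2,\dotsc,t_n^2)$$
and identify row $i$ with the form $\ell_i=\sum_j a_{i,j}t_j$. For a set $I$ of rows and a set $S$ of columns, put $\ell_I=\prod_{i\in I}\ell_i$ and $t_S=\prod_{j\in S}t_j$. If $|I|=|S|$, the coefficient of $t_S$ in $\ell_I$ is the permanent of the submatrix $A[I,S]$. So the perrank is the largest size of a set $I$ with $\ell_I\neq0$ in $B$. The rows $I$ \emph{meet} a column if one of them has a nonzero entry there, and $N(I)$ is the set of columns they meet.

\begin{lemma}\label{block}
Let $I,J$ be disjoint sets of rows and let $Y$ be a set of columns disjoint from $N(I)$. If $\ell_I\neq0$ and $A[J,Y]$ has perrank $|J|$, then $\ell_{I\cup J}\neq0$.
\end{lemma}
\begin{proof}
The part of $\ell_I\ell_J$ of degree $|J|$ in the variables of $Y$ is a product of two nonzero elements in disjoint sets of variables.
\end{proof}

\begin{lemma}\label{fitting}
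Suppose that $A$ has $d$ rows and $\ell_1\dotsm\ell_d=0$ in $B$. Let $f_i$ be the product of all the rows except $\ell_i$. If $A[I,S]$ is square and invertible, then $f_i\,\ell_{I^c}\,t_S=0$ for every $i$.
\end{lemma}
\begin{proof}
For $i\notin I$ this holds because $f_i\ell_i=0$. The operator $t_j\,\partial/\partial t_j$ is a derivation of $B$, so $t_j\sum_i a_{i,j}f_i=0$. For $j\in S$ we multiply by $\ell_{I^c}t_{S\setminus\{j\}}$ and get
$$\sum_{i\in I}a_{i,j}\,f_i\,\ell_{I^c}\,t_S=0.$$
The matrix of this system is invertible.
\end{proof}

\section{Logarithmic Forms}\label{logsec}

The two lemmas of this section are the ingredients of the method of Esnault, Schechtman and Viehweg \cite{ESV}. The second is standard (see \cite{EV}), and for characteristic-free results related to the first see \cite{Liu}. We give proofs, since we need both in every characteristic.

Let $K$ be algebraically closed, and let $\cA$ be a nonempty finite set of nonzero linear forms on $\PP^r$. A \emph{flat} is a nonempty intersection of one or more of their hyperplanes. Blowing up the strict transforms of the flats in order of increasing dimension gives the \emph{model} $\pi\colon X\to\PP^r$ of $\cA$. We use the following properties of this construction \cite{DP,Li}.
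\begin{itemize}
\item $X$ is smooth, and the preimage of the hyperplanes is a simple normal crossing divisor $E$ with one component $E_Z$ for each flat $Z$.
\item A linear form has order $1$ along $E_Z$ if it vanishes on $Z$, and order $0$ otherwise. A local generator of $\Omega^r_{\PP^r}$ has order $\codim Z-1$.
\item If $H$ is a hyperplane of $\cA$ or a general hyperplane, its strict transform $\widetilde H$ is the model of the arrangement cut on $H$. Its boundary is cut out by the components of $E$ other than $\widetilde H$. For general $H$ we have $\widetilde H=\pi^{-1}H$, and $\widetilde H+E$ has normal crossings.
\end{itemize}

Put $\cL^j(e)=\Omega^j_X(\log E)\otimes\pi^*\cO(e)$. We call a section \emph{standard} if it is a sum of terms $g\eta$, where $g$ is a homogeneous polynomial of degree $e$ and $\eta$ is a wedge product of $j$ forms $\dlog(h/h')$ with $h,h'\in\cA$.

\begin{lemma}\label{vanish}
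Suppose that $\cA$ spans the linear forms and that $e\geq0$. Then $H^q(X,\cL^j(e))=0$ for $q>0$, and every global section of $\cL^j(e)$ is standard.
\end{lemma}
\begin{proof}
We may assume that no two forms in $\cA$ are proportional. We induct on $r$, the case $r=0$ being trivial.

First we show that each section $\eta$ of $\cL^j(0)$ is standard, whether or not $\cA$ spans. Here we also induct on $|\cA|$, and we may assume $j>0$. If $|\cA|=1$ then $\cL^1(0)\cong\cO(-1)^r$, so $\eta=0$. Otherwise choose distinct $h,h'\in\cA$. By induction on $r$, the residue of $\eta$ along $h=0$ is the restriction of a standard form $\eta'$ for $\cA\setminus\{h\}$. Then $\eta-\dlog(h/h')\wedge\eta'$ has no pole along $h=0$. Each boundary component of the model of $\cA\setminus\{h\}$ has the same local ring as a component of $E$. So this difference is logarithmic on that model, and it is standard by induction on $|\cA|$.

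Next we show that $R^q\pi_*\cL^j(0)=0$ for $q>0$. Take a point on one of the hyperplanes, and let $c$ be the codimension of the smallest flat through it. The forms vanishing at the point give a spanning arrangement in $\PP^{c-1}$. Let $X'$ be its model, and let $T$ be the total space of the pullback of $\cO(-1)$ to $X'$. Near the point, $\pi$ agrees with
$$\mathbb A^{r-c}\times T\longrightarrow\mathbb A^{r-c}\times\mathbb A^c.$$
The sheaf of logarithmic $j$-forms on $\mathbb A^{r-c}\times T$ is filtered by pullbacks of sheaves $\cL^i_{X'}(0)$. The projection to $X'$ is affine, and the direct image of such a pullback is a sum of sheaves $\cL^i_{X'}(e)$ with $e\geq0$. These have no higher cohomology, by induction. This proves the claim, and Serre's theorem gives $H^q(X,\cL^j(e))=0$ for $q>0$ and large $e$.

Finally, let $H=\{z=0\}$ be a general hyperplane and let $e\geq1$. There is an exact sequence
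$$0\to\cL^{j-1}_{\widetilde H}(e-1)\to\cL^j(e)|_{\widetilde H}\to\cL^j_{\widetilde H}(e)\to0.$$
Its first map is the wedge product with $h\,d(z/h)$, for any $h\in\cA$. This form is standard: if $z=\sum c_ih_i$ with $h_i\in\cA$, it equals $\sum c_ih_i\dlog(h_i/h)$. By induction, the middle sheaf has no higher cohomology, and all its sections are restrictions of standard sections. Now use
$$0\to\cL^j(e-1)\xrightarrow{\ z\ }\cL^j(e)\to\cL^j(e)|_{\widetilde H}\to0.$$
For $q>0$ the group $H^q(\cL^j(e-1))$ injects into $H^q(\cL^j(e))$, so the vanishing follows by descending induction on $e$. Also, each section of $\cL^j(e)$ is a standard section plus $z$ times a section of $\cL^j(e-1)$. So the last assertion follows by ascending induction from $e=0$.
\end{proof}

For a divisor $G=\sum g_ZE_Z$, let $\cC(G)=\Omega^\bullet_X(\log E)(-G)$. This is a complex under the exterior derivative.

\begin{lemma}\label{residue}
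If $g_Z\neq0$ in $K$, then the inclusion $\cC(G+E_Z)\subset\cC(G)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Near a point of $E_Z$, choose local coordinates with $E_Z=\{u_1=0\}$ and $E=\{u_1\dotsm u_a=0\}$. Contraction $\iota$ with $u_1\,\partial/\partial u_1$ preserves both complexes. On their quotient, the Lie derivative $d\iota+\iota d$ is multiplication by $g_Z$. So the quotient is exact.
\end{proof}

\section{Matrices with a Nonzero Maximal Permanent}\label{hallsec}

In characteristic $0$ the next theorem is \cite[Theorem 1.3]{WY}. We follow the strategy described there, which Davis also uses: move the invariant form of the torus within its de Rham class, and take a constant term. We must control the integers that are inverted along the way. We also give one row the exponent $1$ instead of $2$, which Lemma \ref{fitting} permits.

\begin{thm}\label{hall}
Let $A$ have $d$ rows, over a field $K$ whose characteristic is good for $d$. If $|N(I)|\geq2|I|-1$ for every nonempty set $I$ of rows, then $A$ has perrank $d$.
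\end{thm}
\begin{proof}
We induct on $d$, the case $d=1$ being clear. Suppose that $|N(I)|=2|I|-1$ for some proper subset $I$. Then the other rows satisfy the hypothesis within the columns outside $N(I)$, and Lemma \ref{block} finishes the proof. So we may assume that
\begin{equation}\label{strict}
|N(I)|\geq2|I|\quad\text{for every proper subset $I$ of the rows.}
\end{equation}

We may take $K$ algebraically closed. Let $r=n-1$, and let $X$ be the model of $\cA=\{t_1,\dotsc,t_n,\ell_1,\dotsc,\ell_d\}$. Put
$$\phi=\frac{\ell_1\ell_2^2\dotsm\ell_d^2}{t_1\dotsm t_n},\qquad \omega=\bigwedge_{j=2}^n\dlog(t_j/t_1).$$
Let $G=\sum g_ZE_Z$ be the pullback of the divisor of $\phi$, and let $G'=\sum\min(g_Z,1)E_Z$. We have $g_Z\leq2d-1$, and $1,\dotsc,2d-2$ are nonzero in $K$. So $\cC(G)\subset\cC(G')$ is a quasi-isomorphism, by Lemma \ref{residue}.

We claim that $\omega$ is a section of $\cC(G')^r$. It is logarithmic, so we only need to see that it has no pole along $E_Z$ when $g_Z\geq1$. Suppose that $Z$ is a coordinate flat $\{t_j=0: j\in C\}$. The rows $I$ that vanish on $Z$ have $N(I)\subset C$. Their exponents in $\phi$ add up to at most $|N(I)|$, by \eqref{strict} if $I$ is proper and by the hypothesis otherwise. Hence $g_Z\leq0$. So if $g_Z\geq1$, at most $\codim Z-1$ coordinates vanish on $Z$, and $\omega$ is regular along $E_Z$. This proves the claim.

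Multiplication by $\phi$ identifies $\cL^j(e)$ with $\cC(G)^j$, where $e=n-2d+1\geq0$. By Lemma \ref{vanish}, each class in the hypercohomology group $\mathbb H^r(X,\cC(G))$ is therefore represented by $\phi\eta$ with $\eta$ standard. Apply this to the class of $\omega$ and pass to the generic point of $X$. We get
\begin{equation}\label{exact}
\omega=\phi\eta+d\zeta
\end{equation}
for some rational $(r-1)$-form $\zeta$.

The form $\eta$ is a sum of terms
$$g\bigwedge_{i=1}^r\dlog(h_i/h_0)=g\det(h_0,\dotsc,h_r)\,\frac{t_1\dotsm t_n}{h_0\dotsm h_r}\,\omega$$
with $h_i\in\cA$ and $\deg g=e$. In a nonzero term the $h_i$ form a basis. They are then the $\ell_i$ with $i\in I$ and the $t_j$ with $j\notin S$, where $A[I,S]$ is square and invertible. Hence
$$\phi\eta=\frac{P}{t_1\dotsm t_n}\,\omega,$$
where $P$ is a sum of polynomial multiples of the products $f_1\,\ell_{I^c}\,t_S$ of Lemma \ref{fitting}.

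Put $y_j=t_j/t_1$ and expand rational functions in $K((y_2))\dotsm((y_n))$. The function $d\zeta/\omega$ has the form $\sum y_j\,\partial\zeta_j/\partial y_j$, so its constant term is $0$. By \eqref{exact}, the coefficient of $t_1\dotsm t_n$ in $P$ is $1$. Thus $P\neq0$ in $B$, and Lemma \ref{fitting} shows that $\ell_1\dotsm\ell_d\neq0$.
\end{proof}

\section{The Ideals $I_d(m,n)$}\label{mnsec}

Throughout this section the characteristic is good for $d$.

\begin{proposition}\label{konig}
Let $A$ have perrank $s<d$ and more than $2s$ nonzero columns. Then some row can be deleted so as to lower the perrank.
\end{proposition}
\begin{proof}
Choose a maximal set $I$ of rows with $\ell_I\neq0$ and $|N(I)|\leq2|I|$. The empty set is allowed. Since $|I|\leq s$, the set $Y$ of nonzero columns outside $N(I)$ is nonempty. Let $R$ be the set of rows that meet $Y$. It is nonempty and disjoint from $I$.

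We claim that each nonempty $J\subset R$ with $|J|\leq d$ meets more than $2|J|$ columns of $Y$. Take a minimal counterexample $J$. It still meets at least $2|J|-1$ columns of $Y$, by the definition of $R$ if $|J|=1$ and by minimality otherwise. So Theorem \ref{hall} applies to $A[J,Y]$, and $\ell_{I\cup J}\neq0$ by Lemma \ref{block}. But $|N(I\cup J)|\leq2|I|+2|J|$, contrary to the choice of $I$.

By the claim and Theorem \ref{hall}, $A[J,Y]$ has perrank $|J|$ for all $J\subset R$ with $|J|\leq d$. Hence $|R|\leq s$, and $A[R,Y]$ has perrank $|R|$. The rows outside $R$ do not meet $Y$, so they have perrank at most $s-|R|$ by Lemma \ref{block}. Deleting one row of $R$ from $A$ therefore leaves perrank at most $s-1$.
\end{proof}

\begin{thm}\label{main}
Let $\chara k$ be $0$ or at least $2d-1$, and let $n\geq2d-1$. Then every prime over $I_d(m,n)$ contains a column, or contains all the $(d-1)\times(d-1)$ permanents that avoid some fixed row.
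\end{thm}
\begin{proof}
If the prime contains no column, apply Proposition \ref{konig} to its generic matrix.
\end{proof}

The bound on $n$ is sharp for every $d\geq2$. In $2d-2$ variables, the rows $\sum_{i<d}(y_i+y_i')$ and $y_i-y_i'$, for $1\leq i<d$, have product $0$, while any $d-1$ of them have a nonzero product.

We now describe the minimal primes. Call a matrix \emph{critical} if no deletion of a single line lowers its perrank. An $a\times b$ \emph{block of rank $s$} is a prime in the entries of $M_{a,b}$ whose generic matrix is critical, has perrank $s$ and has no zero line. We allow the empty block, of rank $0$. For $s<d$, Proposition \ref{konig} and its transpose give
$$a\leq2s,\qquad b\leq2s.$$
A block is a \emph{core} if it becomes a minimal prime over $I_{s+1}(2s,2s)$ when it is padded with zero lines. There are finitely many cores of each rank $s<d$.

Choose a set $R$ of rows and a set $C$ of columns of $M_{m,n}$, with $s=d-1-|R|-|C|\geq0$. Place a block $\q$ of rank $s$ on a submatrix that avoids $R$ and $C$. Let $\p(R,C,\q)$ be generated by $\q$ and by the entries that lie outside $R$, $C$ and this submatrix. It is prime. Its generic matrix has perrank at most $|R|+|C|+s$, so it contains $I_d(m,n)$.

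\begin{thm}\label{class}
Let $\chara k$ be $0$ or at least $2d-1$, and let $m,n\geq d$.
\begin{enumerate}
\item Every minimal prime over $I_d(m,n)$ has the form $\p(R,C,\q)$, where $\q$ is minimal over $I_{s+1}(a,b)$ and $a,b\leq2s\leq2d-2$.
\item If $m,n\geq2d-1$, the minimal primes are exactly the $\p(R,C,\q)$ in which $\q$ is a core. Different choices of $R$, $C$ and the placed core give different primes.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\p$ be a minimal prime, with generic matrix $A$. If the perrank of $A$ were less than $d-1$, we could replace any one entry by a new variable and still have a point of $V_d(m,n)$. By minimality the zero set of $\p$ would be invariant under translation in every coordinate, which is impossible. So the perrank is $d-1$.

Delete lines from $A$ one at a time, each lowering the perrank, until a critical matrix remains. Let $R$ and $C$ be the deleted lines. Remove the zero lines from what remains, and let $\q$ be the ideal of polynomials vanishing at the result. Then $\q$ is a block and $\p\supset\p(R,C,\q)$, so the two primes are equal. A prime over $I_{s+1}(a,b)$ smaller than $\q$ would give a prime over $I_d(m,n)$ smaller than $\p$. This proves (1). If $m,n\geq2d-1$, there is room for a $2s\times2s$ submatrix outside $R$ and $C$, and the same reasoning shows that $\q$ is a core.

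Conversely, let $m,n\geq2d-1$ and let $\p=\p(R,C,\q)$ with $\q$ a core of rank $s$. It contains a minimal prime $\p'=\p(R',C',\q')$, with $\q'$ of rank $s'$. A row outside $R'$ has at most $|C'|+2s'<n$ entries that are not in $\p'$, while a row of $R$ has no entry in $\p$. So $R\subset R'$, and likewise $C\subset C'$.

Deleting $R$ and $C$ from the generic matrix of $\p$ leaves a critical matrix of perrank $s$. Deleting the other $s-s'$ lines of $R'$ and $C'$ leaves perrank at most $s'$. If $s>s'$, each of these deletions must lower the perrank, and the first one cannot. So $R=R'$, $C=C'$ and $s=s'$.

The submatrix carrying $\q'$ contains the one carrying $\q$, because the generic matrix of $\q$ has no zero line. Enlarge it to size $2s\times2s$. There the padding of $\q$ is minimal over $I_{s+1}(2s,2s)$ and contains the padding of $\q'$. So the two agree, and $\p=\p'$. Taking $\p'=\p$ in this argument gives the uniqueness.
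\end{proof}

For $d=3$, the cores of rank $0$ and $1$ give Kirkup's types (1) and (2), and those of rank $2$ give his types (3), (3A) and (2,2).

The bound $2s$ is always attained. Take the block diagonal matrix with $s$ diagonal blocks $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$, a point of Kirkup's type $(2,\dotsc,2)$. It is critical, has perrank $s$ and has no zero line. So any minimal prime over $I_{s+1}(2s,2s)$ that vanishes there is a $2s\times2s$ core.

\begin{corollary}
Let $c_s(a,b)$ be the number of $a\times b$ cores of rank $s$. For $m,n\geq2d-1$, the number of minimal primes over $I_d(m,n)$ is
$$\sum_{i+j+s=d-1}\ \sum_{a,b\leq2s}c_s(a,b)\binom mi\binom nj\binom{m-i}a\binom{n-j}b.$$
This is a polynomial in $m$ and $n$ of degree exactly $4(d-1)$.
\end{corollary}

\section{Small Characteristic}\label{smallsec}

\begin{thm}\label{counter}
Let $\chara k=p$ with $3\leq p<d$. Then Conjecture \ref{conj}\textup{(b)} fails for $I_d(d,2d-1)$.
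\end{thm}
\begin{proof}
We construct a $d\times(2d-1)$ matrix of rank $d$, with no zero column, whose rows have product $0$ while any $d-1$ of them have a nonzero product. A minimal prime that vanishes at this matrix has none of the three conjectured properties.

Name the variables $t_1,\dotsc,t_{p+1}$, $z_1,\dotsc,z_{p-2}$, and $y_i,y_i'$ for $1\leq i\leq d-p$. Put $u=t_1+\dotsb+t_{p+1}$, so that $u^{p-1}\neq0$ and $u^p=0$. Put $v_j=u+z_j+\dotsb+z_{p-2}$, with $v_{p-1}=u$. The rows are
\begin{gather*}
\ell_1=v_1,\qquad \ell_{j+1}=v_{j+1}-jz_j\quad(1\leq j\leq p-2),\\
\ell_p=u+\sum_i(y_i+y_i'),\qquad \ell_{p+i}=y_i-y_i'\quad(1\leq i\leq d-p).
\end{gather*}

Since $v_j-\ell_{j+1}=(j+1)z_j$, the first $p-1$ rows span the same space as $u,z_1,\dotsc,z_{p-2}$. As $p\neq2$ and $d>p$, all $d$ rows are independent.

The identity $(v+z)^j(v-jz)=v^{j+1}$ holds when $z^2=0$. It gives $\ell_1\dotsm\ell_j=v_j^j$ by induction, so $\ell_1\dotsm\ell_{p-1}=u^{p-1}$. Since $(y_i+y_i')(y_i-y_i')=0$, the product of all the rows is $u^p\prod_i(y_i-y_i')=0$.

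Now set every $z_j$ to $0$. Omitting one of the first $p$ rows leaves the product $u^{p-1}\prod_i(y_i-y_i')$. Omitting $\ell_{p+i}$ leaves the same product with $y_i-y_i'$ replaced by $y_i+y_i'$. These are nonzero.
\end{proof}

The smallest case is $p=3$, $d=4$:
$$\begin{pmatrix}1&1&1&1&1&0&0\\1&1&1&1&-1&0&0\\1&1&1&1&0&1&1\\0&0&0&0&0&1&-1\end{pmatrix}.$$

\section{Minimal Primes over $I_d(d,d+1)$}\label{d+1sec}

In this section $d\geq3$, and $\chara k$ is $0$ or at least $d$. We use two results of Xie \cite[Theorems 1.1 and 1.3]{X}, valid when $\chara k\neq2$. If $1\leq h\leq a<b$, then
\begin{equation}\label{xie}
\dim V_h(a,b)=b(h-1).
\end{equation}
Also, $I_d(d,d+1)$ is a radical complete intersection.

\begin{thm}\label{dd+1}
The ideal $I_d(d,d+1)$ has exactly $2d+2$ minimal primes. Of these, $d$ are generated by a row, and $d+1$ by a column and the complementary permanent. The remaining one contains no entry of the matrix.
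\end{thm}

It follows that the saturation of $I_d(d,d+1)$ by the product of the variables, called the nondegenerate permanental ideal in \cite{BCMV}, is prime. Its degree is $d^{d+1}-d^2-2d$. For $d=3$ this is the degree $66$ found in \cite{K}.

The components described in the theorem are Galois stable, so we may assume that $k$ is algebraically closed. Put $V=V_d(d,d+1)$ and $n=d+1$. To a $(d-1)\times n$ matrix we attach Kirkup's symmetric $n\times n$ matrix $W$. Its diagonal is zero, and its $(j,j')$ entry is the permanent that omits columns $j$ and $j'$. For a $d\times n$ matrix $A$, let $W_i=W_i(A)$ be attached to the rows other than $i$. Then $A\in V$ if and only if row $i$ lies in the kernel of $W_i$.

\begin{lemma}\label{Wlem}
\textup{(1)} The polynomial $\det W$ is irreducible.

\textup{(2)} Some $A\in V$ has $\rank W_1=\rank W_2=d$.

\textup{(3)} Some $(d-1)\times n$ matrix $(Y'\mid u\mid u)$ with $\per Y'=0$ has $\rank W=d$.
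\end{lemma}
\begin{proof}
Take $d-2$ rows of ones and one row $z$. Put $w_j=\frac12\sum_l z_l-z_j$. This is an invertible change of variables, since $n-2\neq0$ in $k$. The entries of $W$ off the diagonal are $(d-2)!\,(w_j+w_{j'})$. So $W$ is a diagonal matrix plus a matrix of rank two, and
$$\det W=((d-2)!)^n(-2)^{n-2}h,\qquad h=(n-2)^2\sigma_n-\sigma_1\sigma_{n-1},$$
where the $\sigma_i$ are the elementary symmetric functions of $w$.

Regard $h$ as a quadratic in $w_n$. Up to sign, its leading coefficient is $\sigma_{n-2}(w_1,\dotsc,w_{n-1})$, which is irreducible of degree at least $2$. Its constant coefficient is a product of linear forms. So every nonconstant factor of $h$ involves $w_n$, and a reducible $h$ would be a linear form times an irreducible form of degree $n-1$. By symmetry the linear form would be a multiple of $\sigma_1$, which does not divide $h$. Thus $h$ is irreducible.

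The factors of $\det W$ are homogeneous in each row and column. The specialization above shows that each row occurs in exactly one irreducible factor, counted with multiplicity. By symmetry, either $\det W$ is irreducible or each factor involves only one row. In the second case the factors are monomials, which contradicts the irreducibility of $h$. This proves (1).

Let $z'$ be another row, with corresponding variables $w'$. Then $z'$ lies in the kernel of $W$ exactly when
\begin{equation}\label{kernel}
2w_jw_j'=-\textstyle\sum_l w_lz_l'\quad\text{for all $j$.}
\end{equation}
Choose $z$ with $h(w)=0$ and all $w_j\neq0$. By \eqref{kernel}, $w'$ is proportional to $(1/w_j)$. So the kernel is spanned by one vector $z'$, and all its $w_j'$ are nonzero. The same argument applies with $z$ and $z'$ exchanged, and the matrix whose rows are $z$, $z'$ and the rows of ones proves (2).

For (3) take $z=(0,\dotsc,0,1,1)$, so that $w=(1,\dotsc,1,0,0)$. By \eqref{kernel}, the kernel is spanned by $(0,\dotsc,0,1,-1)$.
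\end{proof}

Let $V^\circ$ be the closure of the set of $A\in V$ with $\rank W_1=d$. This set is a line bundle over a nonempty open part of the hypersurface $\det W=0$. So $V^\circ$ is irreducible of dimension $d^2-1$. By Lemma \ref{Wlem}(2), we get the same variety from $W_2$, and hence from every $W_i$. Thus $V^\circ$ is stable under permutations of rows and columns, and no entry vanishes on it.

\begin{proof}[Proof of Theorem \ref{dd+1}]
The varieties defined by a row, or by a column and the complementary permanent, are also irreducible of dimension $d^2-1$. Let $V'$ be a component of $V$. It suffices to show that $V'$ has a zero column, or that some $W_i$ has rank at least $d$ at its generic point. Indeed, in the second case either row $i$ vanishes or $V'\subset V^\circ$.

We induct on $d$. Every component of $V_{d-1}(d-1,d)$ has dimension $d^2-2d$. It has a zero row, or has a zero column, or is the variety $V^\circ$ for $d-1$. For $d=3$ this follows from Theorem \ref{main} for $I_2(2,3)$, and the third kind does not occur.

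We use the degeneration introduced in \cite{X}. The component $V'$ has dimension at least $d^2-1$ and is stable under scaling of lines. We may assume that the lower right entry does not vanish on it. Let $\cV$ be the closure of the set of $(Y,u,v,\epsilon)$ with $\epsilon\neq0$ and
$$\begin{pmatrix}Y&\epsilon u\\ v&1\end{pmatrix}\in V'.$$
Then $\cV$ is irreducible of dimension $\dim V'$. If it contains $(Y,u,v,1)$, it contains $(\epsilon Y,u,v,\epsilon)$ for all $\epsilon$. So it meets $\epsilon=0$. Let $\Gamma$ be a component of this intersection. Then $\dim\Gamma\geq d^2-2$.

Work in the algebra $B$ on the first $d$ columns. Let $f$ be the product of the rows of $Y$, let $f_i$ be the product omitting row $i$, and put $g=\sum u_if_i$. The maximal permanents vanish when $f+\epsilon vg=0$ and $vf=0$. For $\epsilon\neq0$ this is equivalent to
\begin{equation}\label{family}
f+\epsilon vg=0,\qquad v^2g=0.
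\end{equation}
So \eqref{family} holds on $\cV$. These equations are linear in $u_i$ and row $i$ of $Y$ jointly. For $\epsilon\neq0$ the rank of this linear system is $\rank W_i$. For $\epsilon=0$ it is at least $\rank W_i(Y)$, and it is larger if $v^2f_i\neq0$. We view $v^2f_i$ as the quadratic form in $v$ with matrix $W_i(Y)$.

By \eqref{xie}, the triples $(Y,u,v)$ with every $f_i=0$ form a set of dimension $d(d-3)+2d-1<d^2-2$. For any other $Y$, the equation $v^2g=0$ defines a hypersurface of dimension $2d-2$ in $(u,v)$. Hence $\Gamma$ dominates a component $Z$ of $V_{d-1}(d-1,d)$, and its general fiber is a union of components of this hypersurface. There are three cases.

Suppose that row $i$ vanishes on $Z$. The other rows of $Y$ are then general, so $W_i(Y)$ has rank $d$, as one sees by taking rows of ones. Hence $\rank W_i\geq d$ on $V'$.

Suppose that $Z$ is the variety $V^\circ$ for $d-1$, so that $d\geq4$. The quadrics $v^2f_i$ have rank $d-1\geq3$ and are irreducible. If they all vanished on $\Gamma$, they would be proportional. Their kernels are spanned by the rows of $Y$, so $Y$ would have rank one. This is impossible, since $\dim Z>2d-2$. So some $v^2f_i$ is nonzero on $\Gamma$, and again $\rank W_i\geq d$ on $V'$.

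Finally, suppose that a column vanishes on $Z$, say the last. Write $Y=(Y'\mid y)$ and $v=(v',c)$, and let $C$ be the matrix of permanental cofactors of $Y'$. On $Z$, the matrix $Y'$ is general subject to $\per Y'=0$. Such a matrix has $C$ invertible. To see this, put $1$ on the diagonal and superdiagonal of $Y'$, put $-1$ in the lower left corner, and put $0$ elsewhere. Then $C_{i,j}$ is $1$ for $j\leq i$ and $-1$ for $j>i$, so $\det C=2^{d-2}$. Over $Z$ the equation $v^2g=0$ reads $2c\sum u_iC_{i,j}v_j'=0$, which has no factor depending only on $u$. So the pair $(Y',u)$ is also general on $\Gamma$, subject to $\per Y'=0$.

The coefficients of the monomials containing $t_d$ in the first equation of \eqref{family} give
$$(C^{T}+\epsilon L)\,y=-\epsilon c\,C^{T}u$$
for a polynomial matrix $L$. In the local ring of $\cV$ along $\Gamma$ we therefore have $y=-\epsilon c\,\tilde u$, with $\tilde u\equiv u$ modulo $\epsilon$. If $c=0$ on $\cV$, then $V'$ has a zero column. Otherwise, scaling two columns turns the first $d-1$ rows into $(Y'\mid\tilde u\mid u)$ and does not change the rank of $W_d$. This matrix specializes to $(Y'\mid u\mid u)$ on $\Gamma$. So $\rank W_d\geq d$ on $V'$, by Lemma \ref{Wlem}(3).
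\end{proof}

\section{Kahn's Conjecture}\label{kahnsec}

One motivation for \cite{K} was the conjecture of Kahn that $(A\mid A)$ has a nonzero maximal permanent whenever $A$ is invertible; see \cite{Yu}. It is proved in characteristic $0$ in \cite{WY}. Theorem \ref{hall} adds an explicit range of positive characteristics.

\begin{corollary}
Let $\chara k$ be $0$ or at least $2d-1$. If $A_1$ and $A_2$ are invertible $d\times d$ matrices over $k$, then $(A_1\mid A_2)$ has perrank $d$, even after any one column is deleted.
\end{corollary}
\begin{proof}
Any $s$ rows meet at least $s$ columns of each $A_i$.
\end{proof}

\section{Conclusion}

Two parts of Conjecture \ref{conj} are not settled here. Part (a) remains for $d<\chara k<2d-1$, beginning with $d=4$ in characteristic $5$. Part (b) remains for $\chara k=d\geq5$. In the proof of Theorem \ref{main}, the characteristic matters only when we pass from $G'$ to $G$, where the order along a flat could cross $\chara k$.

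By Theorem \ref{class}, an explicit list of the minimal primes for a given $d$ is now a finite problem. We have not listed the cores of rank $3$ or more. For $d=4$ and $m,n\geq7$, the only missing input is the list of minimal primes over $I_4(6,6)$.

\end{document}
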